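\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\def\ol{\overline}
\def\wt{\widetilde}
\def\eps{\varepsilon}
\def\del{\delta}
\def\sm{\smallsetminus}
\def\fm{\mathfrak{m}}
\def\fn{\mathfrak{n}}
\def\fp{\mathfrak{p}}
\def\fq{\mathfrak{q}}
\newcommand{\Q}{{\mathbb Q}}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\nil}{nil}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\trdeg}{trdeg}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[A Short Proof of the Semicontinuity of Delta]{A Short Proof of the Semicontinuity of Delta for Isolated Non-Normal Singularities}
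\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Greuel and Pfister on the delta and epsilon invariants in flat families of isolated non-normal singularities over a principal ideal domain. The normalization map is replaced by a matrix over the base ring, and the numerical identities follow from the rank--nullity formula for all fibers at once. We also show by examples that the original statement needs two corrections.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The delta invariant of a reduced curve is the codimension of its ring of functions in the normalization. Teissier \cite{Te80} showed that in a flat one-parameter family it can only go up under specialization, and that the jump is the delta invariant of the special fiber of the normalized total space. For algebraic treatments see \cite[Proposition 3.3]{CL06} and \cite[Section 3.3]{La02}. In the analytic category, embedded points were admitted by Br\"ucker and Greuel \cite{BG90}, and isolated non-normal singularities of any dimension by Greuel \cite{Gr17}. The main theorem of Greuel and Pfister \cite[Theorem 22]{GP} treats Noetherian families of such singularities over an arbitrary principal ideal domain. We know of no other proof in this generality.

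Here we derive that theorem (Theorem \ref{thm.main}) from three short lemmas. From \cite{GP} we keep the interpretation of $\del$ as an Euler characteristic and its behavior under finite modifications; both are proved afresh in Section \ref{sec.1}. The simplification lies in the treatment of the family.
\begin{itemize}
\item The central step of \cite{GP} is the four-part Proposition 16. Its proof uses the snake lemma, splits a cokernel into its free and torsion parts, shrinks the base, and treats the generic point separately. We replace it by the remark that the maps in question have the same kernels and cokernels as a matrix, on every fiber (Lemma \ref{lem.matrix}). The identities for $\del$ then come out on the whole base.
\item The formula for $\eps$ is obtained in \cite{GP} from the one for $\del$, by following the cokernels of the maps between the positive dimensional parts of the fibers. We read it off from one surjection, and these cokernels never appear.
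\item The depth and reducedness arguments of \cite[Lemmas 17 and 19]{GP} give way to the fact that a principal ideal in a normal domain has no embedded primes.
\end{itemize}
The device behind Lemma \ref{lem.matrix} is classical. It is the two-term case of Grothendieck's finite complex in cohomology and base change \cite[\S 5]{Mu70}, and it is also how the Atiyah--J\"anich index bundle is constructed \cite[Appendix]{At67}.

Our hypotheses are exactly those of \cite[Theorem 22]{GP}. The conclusion printed there is, however, not true as it stands, for two reasons. First, it is taken for granted that the components of dimension $>1$ of the normalization have no isolated points in their fibers. This holds in the usual situations, for instance for families essentially of finite type (Remark \ref{rem.T}), but in general it fails, and the semicontinuity fails with it (Example \ref{ex.exp}). Second, the nearby fibers of a reduced family need not be reduced if a one-dimensional component is inseparable over the base (Example \ref{ex.frob}). Theorem \ref{thm.main} contains every assertion of \cite[Theorem 22]{GP}, with these two exceptions made explicit. In Section \ref{sec.3} we deduce the $\del$-constant criterion.

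\medskip
{\bf Notation:}
Rings are commutative and Noetherian, and $k$ is a field. The normalization of a ring $B$ is $\ol B=\prod_\fp \ol{B/\fp}$, where $\fp$ runs through the minimal primes and $\ol{B/\fp}$ is the integral closure of $B/\fp$ in its fraction field (a priori it need not be Noetherian). We write $Q(B)$ for the total ring of fractions. By $B^i$ resp. $B^{>i}$ we mean the quotient of $B$ by the intersection of the minimal primes with $\dim B/\fp=i$ resp. $>i$, and similarly for spectra. An {\em isolated point} is an irreducible component of dimension $0$.

Throughout, $A$ is a principal ideal domain of dimension one, $S=\Spec A$, and $\eta$ is the generic point of $S$. An $A$-module is flat if and only if it is torsion free. For $t\in S$ we put $M(t)=M\otimes_Ak(t)$, and likewise for maps. The fiber of an $S$-scheme $W$ is $W_t$.

\section{Delta as an Index}\label{sec.1}

We recall the invariants of \cite[Definitions 6 and 11]{GP} and give a name to the condition imposed there on the fibers.

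\begin{definition}\label{def.delta}
For a $k$-algebra $B$ let $\Sigma\subset\Spec B$ be the set of points which are non-normal or isolated. We call $B$ {\em admissible} if $\ol B$ is finite over $B$ and $\Sigma$ consists of finitely many points with residue fields finite over $k$. Such points are closed. In this case we set
\[
\eps(B)=\sum_{\fm\in\Sigma}\dim_kH^0_\fm(B_\fm),\qquad
\del(B)=\sum_{\fm\in\Sigma}\dim_k\big(\ol{B_\fm}/B_\fm^{red}\big)-\eps(B),
\]
where $H^0_\fm$ denotes the elements killed by a power of $\fm$. The invariants of a fiber over $t\in S$ are taken over $k(t)$, and are $0$ if the fiber is empty.
\end{definition}

A $k$-linear map $u$ is {\em Fredholm} if its kernel and cokernel have finite dimension. We choose the sign of its {\em index} as
\[
\ind(u)=\dim_k\Coker u-\dim_k\Ker u .
\]
Any two composable module maps give an exact sequence
\begin{equation}\label{eq.six}
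0\to\Ker u\to\Ker vu\to\Ker v\to\Coker u\to\Coker vu\to\Coker v\to0. \tag{$*$}
\end{equation}
So if two of $u$, $v$, $vu$ are Fredholm, then all three are, and $\ind(vu)=\ind(v)+\ind(u)$.

Let $B^+=\ol{B^{>0}}$ and let $\nu_B:B\to B^+$ be the natural map. The next two lemmas are variants of \cite[Lemmas 13 and 14]{GP}.

\begin{lemma}\label{lem.index}
A $k$-algebra $B$ is admissible if and only if $\nu_B$ is Fredholm. Then $\eps(B)=\dim_k\Ker\nu_B$ and $\del(B)=\ind(\nu_B)$.
\end{lemma}

\begin{proof}
We have $B^{red}=B^{>0}\times B^0$ and $\ol B=B^+\times B^0$. Hence $\Coker\nu_B=\ol B/B^{red}$, and the stalk of $\Ker\nu_B$ at $\fp$ is $B_\fp$ if $\fp$ is isolated and $\nil(B_\fp)$ otherwise. Thus $\Sigma$ is the union of the supports of these two modules. A $B$-module has finite $k$-dimension if and only if it is finitely generated and supported at finitely many points with residue fields finite over $k$, and then it is the sum of its stalks. This gives the equivalence. It also gives the formulas, since the stalk of $\Ker\nu_B$ at $\fm\in\Sigma$ is $H^0_\fm(B_\fm)$: it has finite length, and the quotient of $B_\fm$ by it is zero or reduced of positive dimension.
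\end{proof}

\begin{lemma}\label{lem.compare}
Let $u:B\to C$ be a Fredholm homomorphism of $k$-algebras. If one of $B$, $C$ is admissible, so is the other, and
\[
\del(B)=\del(C)+\ind(u),\qquad \Ker\nu_B=u^{-1}(\Ker\nu_C).
\]
\end{lemma}

\begin{proof}
The morphism $\Spec u$ is finite, and it is an isomorphism over the complement of finitely many closed points. It therefore matches the non-maximal minimal primes $\fq$ of $C$ bijectively with the non-maximal minimal primes $\fp$ of $B$, and each $B/\fp\subset C/\fq$ is a finite extension with the same fraction field. So $B^+=C^+$ and $\nu_B=\nu_C\circ u$. Now apply \eqref{eq.six} and Lemma \ref{lem.index}.
\end{proof}

\section{Semicontinuity of Delta and Epsilon}\label{sec.2}

Different fibers will be compared only through the following lemma.

\begin{lemma}\label{lem.matrix}
Let $u:M\to N$ be a map of torsion free $A$-modules whose kernel and cokernel are finite over $A$. There is a matrix $\Phi:A^a\to A^b$ such that
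\[
\Ker u(t)\cong\Ker\Phi(t),\qquad \Coker u(t)\cong\Coker\Phi(t)\qquad\text{for all } t\in S.
\]
In particular, every $u(t)$ is Fredholm of the same index $b-a$. If $u$ is injective, so is $u(t)$ for $t$ outside a finite set of closed points.
\end{lemma}

\begin{proof}
Choose $g:A^b\to N$ with $u(M)+g(A^b)=N$, and define $P$ by the exact sequence
\[
0\to P\to M\oplus A^b\xrightarrow{\ u-g\ }N\to0 .
\]
The projection $\Phi:P\to A^b$ has kernel $\Ker u$. So $P$ is finite and torsion free, that is, $P\cong A^a$. Since $N$ is flat, the sequence stays exact on fibers:
\[
P(t)=\{(x,v)\in M(t)\oplus k(t)^b\mid u(t)x=g(t)v\}.
\]
Hence $\Ker\Phi(t)=\Ker u(t)$, and the image of $\Phi(t)$ is the kernel of the surjection $k(t)^b\to\Coker u(t)$. The index is $b-a$ by rank--nullity. If $u$ is injective, some $a\times a$ minor of $\Phi$ is non-zero, and it vanishes at only finitely many closed points.
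\end{proof}

For an $A$-algebra $R$ we write
\[
X=\Spec R,\qquad Y=\Spec\ol{R^{>1}},\qquad T=\{t\in S\mid Y_t\text{ has an isolated point}\}.
\]

\begin{theorem}\label{thm.main}
Let $R$ be a flat $A$-algebra with finite normalization $\nu:R\to\ol R$. Suppose that $\Coker\nu$ and $\Ker(\nu^{>1}:R\to\ol{R^{>1}})$ are finite over $A$ and that all fibers $X_t$ are admissible.

Then the five schemes $X$, $X^{red}$, $X^{>1}$, $\ol X$, $Y$ are flat over $S$, their fibers are admissible and so have finite $\del$ and $\eps$, and $\eta\notin T$. Moreover, there is a finite set $F\subset S$ of closed points such that the following holds for all $s,t\in S$.
\begin{enumerate}
\item The difference $\del(W_s)-\del(W_t)$ is the same for each of the five schemes $W$.
\item If $t\notin T$ and $Y_t$ is normal, then $\del(X_s)-\del(X_t)=\del(Y_s)$.
\item $\del(X_s)-\del(X_\eta)=\del(Y_s)$. If $s\notin T$, then $\del(Y_s)\ge0$, with equality if and only if $Y_s$ is normal.
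\item If $t\notin F\cup T$, then $\eps(X_s)-\eps(X_t)=\eps((X^{>1})_s)\ge0$.
\item If $t\notin T$, then $Y_t$ is reduced. If $X$ is reduced and $t\notin F\cup T$, then $X_t$ is the disjoint union of the reduced scheme $(X^{>1})_t$ and the finite scheme $(X^1)_t$. The latter is reduced too if the function fields of the components of $X^1$ are separable over $Q(A)$, e.g. if $X^1=\emptyset$ or $Q(A)$ has characteristic $0$.
\end{enumerate}
\end{theorem}

To compare this with \cite[Theorem 22]{GP}, take $(S\sm F)\cup\{s\}$ as the neighbourhood of $s$. The set $T$ is absent there, because \cite[Remark 24(2)]{GP} asserts that it is empty.

\begin{proof}
Put $D=R^{>1}$ and $E=\ol D$, and let $B$ be one of the rings $R$, $R^{red}$, $D$, $\ol R$, $E$.

\smallskip
{\em The comparison of $\del$.}
A non-zero element of $A$ is a non-zero divisor of $R$ and so lies in no minimal prime. Hence $\ol R$ is torsion free over $A$, and so are its submodules $R^{red}$, $D$ and $E$. Factor $\nu^{>1}$ as
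\[
R\longrightarrow B\xrightarrow{\ u\ }E .
\]
The cokernels of $R\to B$ and of $\nu^{>1}$ are quotients of $\Coker\nu$, so $\Ker u$ and $\Coker u$ are finite over $A$ by \eqref{eq.six}. By Lemma \ref{lem.matrix}, $u(t)$ is Fredholm of constant index. Lemma \ref{lem.compare}, applied first with $B=R$, shows that $E(t)$ is admissible, hence that every $B(t)$ is, and that
\[
\del(B(t))-\del(E(t))=\ind(u(t))\quad\text{is independent of } t .
\]
This proves (1).

\smallskip
{\em The fibers of $Y$.}
The ring $E$ is a finite product of normal domains $E_i$ of dimension $\ge2$. Its localization $E(\eta)$ is normal. No $E(t)$ has an embedded prime, because the associated primes of a non-zero principal ideal in a normal Noetherian domain have height one \cite[Theorem 11.5]{Mat86}. If the finite dimensional ideal $\Ker\nu_{E(t)}$ is non-zero, then a maximal ideal of $E(t)$ is associated, hence minimal, and $t\in T$. So for $t\notin T$ the ring $E(t)$ embeds in $E(t)^+=\ol{E(t)}$. Thus $Y_t$ is reduced, $\eps(Y_t)=0$, and $\del(Y_t)=\dim_{k(t)}\ol{E(t)}/E(t)$.

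To see that $\eta\notin T$, take a prime $\fq\subset E_i$ of height $\ge2$. By the principal ideal theorem and prime avoidance, $\fq$ contains infinitely many primes of height one. If $\fq\cap A\neq0$, only finitely many of them contain $\fq\cap A$. So in any case one of them lies over $\eta$, and the domain $E_i(\eta)$ is not a field.

Now (2) and (3) follow from (1) for $W=X$ and $W=Y$.

\smallskip
{\em The comparison of $\eps$.}
The surjection $R\to D$ has kernel $\Ker\nu^{>1}$. By Lemma \ref{lem.matrix} the kernel of the surjection $R(t)\to D(t)$ has a constant dimension $n$, so Lemma \ref{lem.compare} gives
\begin{equation}\label{eq.eps}
\eps(R(t))=n+\eps(D(t))\qquad\text{for all } t\in S. \tag{$**$}
\end{equation}
By Lemma \ref{lem.matrix} again, $D(t)\to E(t)$ is injective outside a finite set $F$ of closed points. For $t\notin F\cup T$ it follows that $D(t)$ is reduced and, by Lemma \ref{lem.compare}, that $\eps(D(t))=0$. This proves (4).

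\smallskip
{\em The remaining components.}
We saw that $\Ker(\ol R\to E)$ is finite and torsion free over $A$. So the components of $X$ outside $X^{>1}$ are finite and flat over $S$, and their union is $X^1$. They meet $X^{>1}$ in finitely many closed points, whose images we add to $F$. If $X$ is reduced, then $X=X^{>1}\sqcup X^1$ over $S\sm F$. In the separable case the finite free $A$-algebra $R^1$ has non-zero discriminant, and we add its zeros to $F$. This proves (5).
\end{proof}

The proof is complete. The next two remarks and examples serve only to explain the two corrections.

\begin{remark}\label{rem.T}
A point $t\in T$ is closed and comes from a maximal ideal $\fn$ of height one in some $E_i$, with $k(\fn)$ finite over $k(t)$. Therefore $T=\emptyset$ in each of the following cases.
\begin{enumerate}
\item[(a)] $Y$ has dimension $\ge2$ at each closed point, as is assumed in the proof in \cite{GP}.
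\item[(b)] $R$ is essentially of finite type over $A$.
\item[(c)] $R$ is universally catenary and each component of $X^{>1}$ has dimension $\ge2$ at each of its closed points. This includes all excellent local rings, in particular complete and analytic ones.
\end{enumerate}
Case (a) is clear. The others use the dimension formula \cite[Theorem 15.6]{Mat86}: if $B\subset C$ are domains, $B$ is universally catenary, $C$ is essentially of finite type over $B$, and the prime $\fn\subset C$ lies over $\fm$, then
\[
\hgt\fn+\trdeg_{k(\fm)}k(\fn)=\hgt\fm+\trdeg_BC .
\]
In case (b), applied to $A\subset E_i$, it gives $\trdeg_AE_i=0$, contrary to $\eta\notin T$. In case (c), applied to $R/\fp\subset\ol{R/\fp}=E_i$, it gives $\hgt\fn\ge2$.
\end{remark}

\begin{remark}\label{rem.sharp}
Nothing is lost by requiring $t\notin T$ in (2) and (4), since both equalities are false for every $t=\langle\pi\rangle\in T$. For (2), a normal $Y_t$ with an isolated point has $\del(Y_t)<0$, and we apply (1). For (4), by \eqref{eq.eps} we must show $\eps(D(t))>0$. Let $\fn\subset E$ be a maximal ideal of height one containing $\pi$. It is invertible. Put $\fm=\fn\cap D$ and choose a non-zero divisor $c\in D$ with $cE\subset D$. For large $j$ we have $c\fn^{-j}\not\subset E$, while $\fm^jc\fn^{-j}\subset D$. So some $w\in Q(D)\sm D$ satisfies $\fm w\subset D$, and $\pi w$ gives a non-zero element of $D/\pi D$ killed by $\fm$.
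\end{remark}

\begin{example}\label{ex.exp}
The set $T$ can be non-empty. We use the classical method of intersecting with a power series ring, cf. \cite[Appendix, Example 2]{Na62} and \cite{HRW}. Inside $\Q((z))$ let
\[
L=\Q[z,z^{-1},e^z],\qquad R=L\cap\Q[[z]],\qquad A=\Q[z^2].
\]
As $e^z$ is transcendental over $\Q(z)$, the ring $R[1/z]=L$ is a polynomial ring in one variable over $\Q[z,z^{-1}]$. So $\dim R\ge2$. Being an intersection of normal domains, $R$ is normal. We have $z^nR=R\cap z^n\Q[[z]]$, hence $R/z^nR=\Q[z]/\langle z^n\rangle$.

The ring $R$ is Noetherian. Indeed, a non-zero ideal has the form $z^nJ$, where the ideal $J$ contains a series $g$ with $g(0)\ne0$. Then $z$ is a unit in $R/gR$, so $R/gR=L/gL$ is Noetherian and $J$ is finitely generated.

Here $X=Y$, and $\nu$ and $\nu^{>1}$ are the identity. The fiber over $s=\langle z^2\rangle$ is $\Spec\Q[z]/\langle z^2\rangle$. Every other fiber is a finite disjoint union of affine lines. All hypotheses of Theorem \ref{thm.main} hold, but $Y_s$ is not reduced and
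\[
\del(X_s)-\del(X_t)=-2\qquad\text{for all } t\ne s .
\]
Thus the inequalities in (2) and (3) and the first assertion of (5) in \cite[Theorem 22]{GP} fail at $s$.
\end{example}

\begin{example}\label{ex.frob}
Let $k$ be algebraically closed of characteristic $p>0$ and let $A=k[z^p]\subset R=k[z]$. The hypotheses of Theorem \ref{thm.main} hold, $T=\emptyset$, and $X=X^1$ is reduced. Every closed fiber has the form $\Spec k[z]/\langle(z-c)^p\rangle$ and is not reduced. So the separability condition in (5) cannot be omitted.
\end{example}

\begin{corollary}\label{cor.char0}
In the situation of Theorem \ref{thm.main}, let $R$ be of finite type over $A$ and let $Q(A)$ have characteristic $0$. Then $t\mapsto\del(X_t)$ and $t\mapsto\eps(X_t)$ are upper semicontinuous on $S$.
\end{corollary}

\begin{proof}
We have $T=\emptyset$ by Remark \ref{rem.T}. For a morphism of finite type between Noetherian schemes, the points with geometrically normal fiber form a constructible set (\cite[9.9.4]{EGA} and Chevalley's theorem). For $Y\to S$ this set contains $\eta$, hence all but finitely many closed points. Now apply (3) and (4).
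\end{proof}

\section{The Criterion for Fiberwise Normalization}\label{sec.3}

Following \cite{GP}, a {\em fiberwise normalization} of $W\to S$ is a finite morphism $\wt W\to W$ such that $\wt W$ is flat over $S$ with normal fibers and every $\wt W_t\to W_t$ is birational. Here birational means bijective on generic points, with isomorphic local rings at these points. We recover \cite[Theorem 33]{GP}. The condition $T=\emptyset$ is needed here as well: viewed over $\Q[z]$, the ring of Example \ref{ex.exp} has normal fibers and non-constant $\del$.

\begin{corollary}\label{cor.const}
In the situation of Theorem \ref{thm.main}, with $T=\emptyset$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\del(X_t)$ is constant on $S$.
\item[(ii)] All fibers $Y_t$ are normal.
\item[(iii)] $X^{>1}\to S$ has a fiberwise normalization.
\end{enumerate}
These conditions hold if $X\to S$ has a fiberwise normalization, and the converse is true if $X^1=\emptyset$.
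\end{corollary}

\begin{proof}
Theorem \ref{thm.main} (3) gives (i)$\Leftrightarrow$(ii).

Let $\wt W$ be a fiberwise normalization of $W=X$ or $W=X^{>1}$. Being flat with normal fibers over a normal base, $\wt W$ is normal \cite[Corollary to Theorem 23.9]{Mat86}. By flatness the generic points of $\wt W$ and $W$ lie over $\eta$, so the finite morphism $\wt W\to W$ is birational. Hence $\wt W=\ol W$, which contains $Y$ as an open subscheme, and (ii) holds.

Conversely assume (ii), and let $W=X^{>1}$, or $W=X$ if $X^1=\emptyset$. Then $Y\to W$ is finite and surjective. As $Y_t$ has no isolated points, neither has $W_t$. The morphism $Y_t\to W_t$ comes from a Fredholm map, so it is an isomorphism away from finitely many closed points, and therefore birational. Thus $Y\to W$ is a fiberwise normalization.
\end{proof}

\end{document}
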